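\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\CMod}{{\cal C}{\rm Mod}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title{Ideal webs, monomials, and symmetries of 3d Calabi-Yau categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
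\maketitle

\tableofcontents

\begin{abstract}
An ideal triangulation of a decorated surface $S$ and the group $G=PGL_m$ determine an ideal web,
a quiver with potential, and a 3d Calabi-Yau category. By a theorem of Goncharov, an extension
$\Gamma_{G,S}$ of the mapping class group of $S$ acts by symmetries of this category.

We give a short proof. We label the faces of a web by monomials of degree $m$, and obtain from the
labels a closed formula for the classes in $K_0$ of the mutated spherical objects.
The formula does not involve the sequence of flips. This yields all relations between flips at once,
and shows when the action is faithful. The proof uses neither moduli spaces of local systems nor a
presentation of the mapping class group.
\end{abstract}

\section{Introduction: the theorem and the main construction}

\subsection{Ideal triangulations and symmetries of ${\rm CY}_3$ categories}\label{s1.1}

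Let $S$ be a {\it decorated surface}: a compact connected oriented surface with a finite non-empty set of
{\it special points}, meeting each boundary component. The interior special points are {\it punctures}.
Let $\Gamma_S$ be the group of isotopy classes of orientation preserving homeomorphisms of $S$
permuting the special points.

An ideal triangulation is {\it regular} if the three sides of every triangle are distinct edges.
We assume that $S$ has one, and consider only regular triangulations and flips between them.
Any two are joined by such flips \cite[(6.4)]{LF}. Fix $m\geq 2$, $G=PGL_m$, and a ground field of
characteristic zero.

\paragraph{The category of a triangulation.}
Cut each triangle of a triangulation $T$ into $m^2$ small ones, and orient clockwise the sides of
those which are upside down. We get a quiver $Q_T\subset S$. Its vertices are the points of the subdivision
other than the special points. Each component of $S-Q_T$ disjoint from $\partial S$ is a disc bounded by an oriented
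cycle. The {\it canonical potential} is
\begin{equation}\label{pot}
P=\sum(\mbox{clockwise boundary cycles})-\sum(\mbox{counterclockwise boundary cycles}).
\end{equation}
This is the quiver with potential of the ideal ${\rm A}_{m-1}$-web ${\cal W}_T$ of \cite{G}: the vertices of
$Q_T$ are the faces of ${\cal W}_T$. It defines a 3d CY category $\cC_T$ with a cluster collection $\cS_T$,
see Section \ref{s4.1}.

\paragraph{Symmetries.}
The objects of the groupoid $\CMod$ are 3d CY categories with cluster collections.
A morphism $(\cC,\cS)\to(\cC',\cS')$ is an equivalence $\Phi:\cC\to\cC'$ such that $\Phi(\cS)$ and $\cS'$ are joined by
mutations through cluster collections. Two equivalences give the same morphism if they agree, up to isomorphism,
on each object of $\cS$.\footnote{In \cite[Section 5.2]{G} the groupoid is introduced by generators. We use its
description by equivalences, cf.\ Lemmas 5.6 and 5.7 there.}
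The reflections in the objects of $\cS$ generate the {\it braid group} of $(\cC,\cS)$.
Let $\overline{\CMod}$ be the quotient of $\CMod$ by the braid groups.
Denote by $\widetilde\Gamma_{G,S}$ the automorphism group of $(\cC_T,\cS_T)$ in $\CMod$, and by $\Br_{G,S}$ its braid subgroup.

The following is the theorem of Goncharov \cite[Theorems 5.14, 5.16]{G}.

\begin{theorem}\label{main}
i) A flip $T\to T'$ is a sequence of two by two moves. It gives a morphism
$(\cC_T,\cS_T)\to(\cC_{T'},\cS_{T'})$ in $\CMod$.

ii) In $\overline{\CMod}$ the composition of these morphisms along a sequence of flips depends only on the first
and the last triangulation. In particular the square and pentagon relations hold. We get a functor from the
groupoid of regular triangulations to $\overline{\CMod}$, and a homomorphism
$$
\tau:\Gamma_S\lra\widetilde\Gamma_{G,S}/\Br_{G,S}.
$$
So the pull back of $\widetilde\Gamma_{G,S}$ along $\tau$ is an extension
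$$
1\lra \Br_{G,S}\lra\Gamma_{G,S}\lra\Gamma_S\lra 1
$$
which acts by symmetries of $\cC_T$, that is, maps to $\widetilde\Gamma_{G,S}$.

iii) The map $\Gamma_{G,S}\to\widetilde\Gamma_{G,S}$ is injective, unless $m=2$ and $S$ is a closed torus with one puncture.
In that case its kernel has order two.
\end{theorem}

The exception is not listed in \cite{G}. It comes from the elliptic involution, which preserves every edge of $T$, and
hence every object of $\cS_T$.

By Lemma \ref{moves}, elementary moves of webs induce equivalences of the categories. So the action passes to the category
$\cC_{\cal W}$ of any web ${\cal W}$ joined to ${\cal W}_T$ by the moves of Section \ref{s2.1}.

\subsection{A formula for the classes of the mutated objects}\label{s1.2}

Take the special points of the universal cover as commuting variables. A point of the subdivision of a triangle $abc$
is then a monomial of degree $m$ in $a,b,c$. To a vertex $v$ of the quiver we assign a polynomial:
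\begin{equation}\label{X}
X_v:=\sum_{w\to v}w-\sum_{v\to w}w .
\end{equation}
Fix a triangulation $T_0$. Each triangle $t$ of its lift cuts the circle at infinity into three arcs. Collapsing the arcs to the
corners of $t$ gives a ring homomorphism $\pi_t$. We define an explicit linear map $f_t$ with values in
$K_0(\cC_{T_0})\otimes\Q$, and prove the following. After any sequence of flips, the mutated collection can be moved
by the braid group to a collection $\{E_v\}$ of objects with cohomology in degrees $0$ and $1$, such that
\begin{equation}\label{formula}
[E_v]=\sum_t f_t\,\pi_t(X_v).
\end{equation}
Such a collection is determined by its classes, and the right hand side depends only on $T_0$ and the last triangulation.
This gives ii). Formula (\ref{formula}) is proved one mutation at a time, and the induction step is the identity
$$
(a-c)(b-d)=(a-d)(b-c)+(a-b)(c-d).
$$

\subsection{Concluding remarks}

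\paragraph{Earlier proofs.}
The argument of \cite{G} starts from the presentation of the groupoid of triangulations by squares and pentagons.
It reduces the pentagon for $PGL_m$ to the basic pentagon by means of the octahedral moves of \cite{DGG}.

Another proof can be assembled from the literature. The coordinates of \cite{FG} are functions on a moduli space of framed
local systems, so a closed sequence of flips is a trivial cluster transformation. One tropicalises this statement, and lifts it
to the category by the theory of Nagao, Keller and Nicol\'as \cite{N}, \cite{K1}, \cite{K2}.
Our proof is closest to this one. Formula (\ref{formula}) replaces the moduli space, the construction of its coordinates,
and their transformation law. Of the categorical theory we need only Lemma \ref{nearby} and, for iii), Lemma \ref{rigid}.
Both are proved below, with no genericity assumption on the potential.

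Christ \cite{C} constructs relative Calabi-Yau categories for higher Teichm\"uller theory by gluing perverse schobers,
and proves in this way that they do not depend on the triangulation.

\paragraph{Sources of the ingredients.}
The decomposition of a flip is that of \cite{FG} and \cite{G}. We write it using Speyer's height functions \cite{Sp}.
Lemma \ref{moves} is known, see \cite{V} and \cite[Section 5.4]{G}. The exponents of our monomials are the codistances of \cite{G}.
Choosing the sign of each mutation so as to stay near the initial heart is Nagao's idea. It and Lemma \ref{nearby}
are explained in \cite{K1}, \cite{K2}. Lemma \ref{rigid} uses the fundamental domain argument of Amiot and Plamondon
\cite{A}, \cite{P}, in the form given by Iyama and Yang \cite{IY}.

Our contribution is Section \ref{s3}, that is, formula (\ref{formula}) and its proof.
For $m=2$ it is a form of the description of $c$-vectors by shear coordinates \cite{FT}.
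For general $m$ it was suggested by the relation between hives, tropical points and the octahedron recurrence
\cite{KTW}, \cite{GS}: the polynomials (\ref{xi}) encode triple ratios and rhombus inequalities.

\paragraph{What is quoted, and what is not treated.}
Besides the connectivity of the flip graph, we quote only the foundations of the theory of quivers with potentials,
stated in Sections \ref{s4.1} and \ref{s4.4}. No result of \cite{G} is used.
As in \cite[Section 5.3]{G}, the theorem is formulated for the webs ${\cal W}_T$.
Which ideal webs are joined to ${\cal W}_T$ by elementary moves is a separate topological question, discussed in
\cite[Section 4.1]{G} and \cite[Section 2]{L}. We do not treat it here.

\paragraph{The structure of the paper.}
Sections \ref{s2} and \ref{s3} are combinatorial. In the first we decompose a flip. In the second we define
the right hand side of (\ref{formula}) and follow it through a flip. Categories appear in Section \ref{s4}, where Theorem \ref{main} is proved.

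\section{Flips and two by two moves}\label{s2}

\subsection{Elementary moves and the canonical potential}\label{s2.1}

A {\it tiling} is a quiver $Q\subset S$ without loops such that each component of $S-Q$ disjoint from $\partial S$
is a disc bounded by an oriented cycle. These components are the {\it tiles}.
Formula (\ref{pot}) defines a potential $P_Q$. We compose paths from left to right, and use two moves $Q\to Q'$.

{\it Square move.} Let $v$ be a vertex inside $S$, lying on no 2-cycle, with four arrows which alternately enter and leave it.
Each of the four angles at $v$ is a path $pq$. Cut off each angle by a new arrow $[pq]$ parallel to this path,
and reverse the four arrows at $v$.

{\it Removing a digon.} If a tile has two sides, and the components of $S-Q$ across them are distinct, erase both sides.

In terms of the dual bipartite graph, the second move shrinks a 2-valent vertex.
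Up to such moves, the first one is the two by two move.

\begin{lemma}\label{moves}
i) For a square move, $(Q',P_{Q'})$ is right equivalent to the premutation of $(Q,P_Q)$ at $v$.

ii) For the removal of a digon, $(Q,P_Q)$ is right equivalent to the direct sum of $(Q',P_{Q'})$ and a trivial quiver with potential.
\end{lemma}

\begin{proof}
i) Number the incoming arrows $p_1,p_2$ and the outgoing arrows $q_1,q_2$ so that the angles $p_1q_1$ and $p_2q_2$
lie to the right of their paths. By definition \cite{DWZ}, the premutation is the quiver $Q'$ with the potential
$$
[P_Q]+\sum_{i,j}[p_iq_j]\,q_j^*p_i^*,
$$
where $[P_Q]$ is obtained by writing $[p_iq_j]$ for each occurrence of $p_iq_j$.
The potential $P_{Q'}$ is the same sum with a minus sign at the two terms with $i=j$.
Changing the signs of $p_1^*$ and $q_2^*$ turns one into the other.

ii) Let $pq$ be the digon, and $pA$, $Bq$ the cycles across its sides. Here $A$ or $B$ is zero if the corresponding component meets
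$\partial S$. Then
$$
P_Q=\pm(pq-pA-Bq)+P'=\pm(p-B)(q-A)\mp BA+P',
$$
and $A,B,P'$ do not involve $p,q$. Since $\mp BA+P'=P_{Q'}$, it remains to substitute $p\mapsto p+B$ and $q\mapsto q+A$.
\end{proof}

\subsection{A flip as a sequence of height functions}\label{s2.2}

Let $T\to T'$ replace the diagonal $ac$ of a quadrilateral $abcd$ by $bd$. Corners are always listed counterclockwise.
Identify the quadrilateral with the square $[0,m]^2$, so that
$$
a=(0,0),\qquad b=(m,0),\qquad c=(m,m),\qquad d=(0,m).
$$
Opposite sides of the square may be glued in $S$. Adjacent sides are not, since $T$ and $T'$ are regular.

\begin{definition}
A {\bf height function} is a map $\eta:\{0,\ldots,m\}^2\to\Z$ which changes by $\pm1$ along each unit segment of the grid,
and takes the values $0,m,0,m$ at $a,b,c,d$.
\end{definition}

Comparing with the corners, we see that $\eta(i,j)\equiv i+j \pmod 2$ and $\eta_-\leq\eta\leq\eta_+$, where
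$$
\eta_-(i,j)=|i-j|,\qquad \eta_+(i,j)=\min(i+j,\,2m-i-j).
$$
These two height functions agree on the boundary of the square.

Orient each horizontal unit segment towards its higher end, and each vertical one towards its lower end.
A unit square with the heights $h,h+1,h,h+1$ becomes an oriented cycle.
In a unit square with the heights $h,h+1,h+2,h+1$, join the two corners of height $h+1$ by the arrow which creates two oriented triangles.
Finally, erase the boundary of the big square. Let $Q_\eta$ be the quiver given by this rule inside the square, and equal to $Q_T$ outside.

For $\eta_-$ the unit squares along $ac$ are uncut, and all others are cut parallel to $ac$.
So $Q_{\eta_-}=Q_T$. Similarly $Q_{\eta_+}=Q_{T'}$.

\begin{lemma}\label{cycles}
The quivers $Q_T$ and $Q_\eta$ have no loops. Each of their 2-cycles bounds a tile on its left, and has triangles on its right.
No 2-cycle of $Q_\eta$ has a vertex inside the square.
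\end{lemma}

\begin{proof}
By a {\it cell} we mean a triangle of $T$; for $Q_\eta$ the square replaces two of them.
An arrow with both ends on the boundary of its cell cuts off a corner of the cell.
It turns counterclockwise about this corner, and has a triangle on its right.
Its ends lie on adjacent sides, which are distinct edges of $T$. So there are no loops.

Let $m\geq3$. A vertex inside the square is not joined to two opposite sides.
So the neighbours of a vertex inside any cell are distinct in $S$, and it lies on no 2-cycle.
Hence a 2-cycle consists of two corner arrows. Each of its vertices is next to only one end of its edge.
So the two arrows make a full turn about a 2-valent puncture, and bound the tile containing it.

Let $m=2$. Then $\eta=\eta_\pm$, so it suffices to consider $Q_T$. The arrows of a 2-cycle lie in different triangles.
Thus at each of its vertices the cycle crosses an edge of $T$, and goes on turning about the same end of this edge.
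Again it surrounds a 2-valent puncture. This puncture is not an end of $ac$, for otherwise two adjacent sides of the square would be glued.
\end{proof}

A {\it step} $\eta\to\eta'$ raises by $2$ the value of $\eta$ at a local minimum $v$ inside the square.

\begin{proposition}\label{flip}
There is a sequence of steps from $\eta_-$ to $\eta_+$. A step at $v$ changes $Q_\eta$ by the square move at $v$,
followed by removals of digons. In particular, all quivers in the sequence are tilings.
\end{proposition}

\begin{proof}
If $\eta\neq\eta_+$, let $v$ be a lowest point among those where $\eta<\eta_+$.
A lower neighbour $w$ would satisfy $\eta(w)=\eta_+(w)\geq\eta_+(v)-1>\eta(v)$, which is absurd.
So we can make a step at $v$, and continue until we reach $\eta_+$.

At a local minimum $v$ the horizontal arrows go out, the vertical ones come in, and there are no diagonals.
By Lemma \ref{cycles} the square move at $v$ is defined. The step reverses these four arrows.
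In each unit square at $v$, the opposite corner has height $\eta(v)$ or $\eta(v)+2$.
In the first case a diagonal appears, and it is the arrow $[pq]$. In the second case the old diagonal disappears.
It forms a digon with $[pq]$, which has the new triangle at $v$ on one side and a different component on the other.
\end{proof}

\section{Monomials on the faces of a web}\label{s3}

\subsection{The polynomials $X_v$}\label{s3.1}

If $S$ has boundary, glue an auxiliary triangle to each boundary edge, and extend all triangulations and quivers over
these triangles as in Section \ref{s1.1}. Now each edge in $S$ has a triangle on both sides.
The auxiliary triangles are never flipped, and play no role in the definition of the categories.

Remove the special points from the enlarged surface, and pass to the universal cover. A triangulation $T$ lifts to an ideal triangulation
$\widetilde T$ of a disc. Its ideal vertices form a cyclically ordered set $\cF$, which does not depend on $T$.
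We write $[a,b)$ and $(a,b]$ for the counterclockwise half-open arcs of $\cF$ from $a$ to $b$.
We work in the polynomial ring $\Z[\cF]$, whose variables are the points of $\cF$.

\paragraph{Labels.}
Label the point of a lifted triangle $abc$ with the barycentric coordinates $(\alpha,\beta,\gamma)/m$ by
$a^\alpha b^\beta c^\gamma$. An arrow inside the triangle changes one factor of the label:
$a$ to $b$, or $b$ to $c$, or $c$ to $a$. For $Q_\eta$, label the point $(i,j)$ of a lifted square $abcd$ by the monomial
\begin{equation}\label{label}
a^{m-(i+j+h)/2}\;b^{(h+i-j)/2}\;c^{(i+j-h)/2}\;d^{(h-i+j)/2},\qquad h=\eta(i,j).
\end{equation}
For $\eta_-$ and $\eta_+$ this gives back the labels of $Q_T$ and $Q_{T'}$.
We denote lifted vertices by their labels, and define $X_v$ by (\ref{X}) for every lift $v$ of a vertex lying in $S$.

If $v=z\,abc$ is inside a triangle $abc$, summing over its six neighbours gives
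\begin{equation}\label{X6}
X_v=z\,(a-b)(b-c)(c-a).
\end{equation}
Next, let $v=y\,ac$ be either a vertex on an edge $ac$ of $\widetilde T$, with the adjacent triangles $abc$ and $acd$, or a local minimum of a height function
inside a square $abcd$. In both cases the arrows come to $v$ from $y\,ab$ and $y\,cd$, and go from $v$ to $y\,bc$ and $y\,ad$. Therefore
\begin{equation}\label{X4}
X_v=y\,(a-c)(b-d)=U_v+V_v,\qquad U_v:=y\,(a-d)(b-c),\quad V_v:=y\,(a-b)(c-d).
\end{equation}

\begin{lemma}\label{step}
Under a step, $X_v$ changes sign for each lift $v$ of the raised vertex. For any other vertex $w$, the polynomial $X_w$ becomes
$$
X_w+\sum_{v\to w}U_v+\sum_{w\to v}V_v ,
$$
where the sums are over the arrows between $w$ and these lifts before the step.
\end{lemma}

\begin{proof}
By (\ref{label}), the label $v=y\,ac$ becomes $v'=y\,bd$. Since there are no loops, its neighbours keep their labels, and $X_v$ changes sign.
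A digon contributes nothing to (\ref{X}), so only the square move matters.
An arrow $v\to w$ is replaced by $w\to v'$ and by arrows to $w$ from $y\,ab$ and $y\,cd$.
This adds $y(ab+cd-ac-bd)=U_v$ to $X_w$. In the same way an arrow $w\to v$ adds $y(ac+bd-bc-ad)=V_v$.
\end{proof}

\subsection{Projections to the triangles of a fixed triangulation}\label{s3.2}

Fix a triangulation $T_0$. Let $\Lambda$ be the lattice with a basis $\{e_u\}$ indexed by the vertices of $Q_{T_0}$ in $S$.
For a lifted vertex $u$, let $e_u$ be the basis vector of its image, or zero if the image is outside $S$.
Inequalities in $\Lambda\otimes\Q$ are understood coordinatewise.

Given a triangle $t=abc$ of $\widetilde T_0$, define a ring homomorphism by its values on the variables:
$$
\pi_t:\Z[\cF]\lra\Z[a,b,c],\qquad [a,b)\mapsto a,\quad [b,c)\mapsto b,\quad [c,a)\mapsto c.
$$
To each vertex $u$ of the quiver in the closed triangle $t$ assign a polynomial $\xi_u\in\Z[a,b,c]$:
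\begin{equation}\label{xi}
\xi_u:=\begin{cases}
z\,(a-b)(b-c)(c-a)&\mbox{if $u=z\,abc$ is inside $t$},\\
y\,(a-b)(a-c)&\mbox{if $u=y\,ab$ is on the side $ab$},
\end{cases}
\end{equation}
and cyclically for the sides $bc$ and $ca$.

\begin{lemma}\label{basis}
The polynomials $\xi_u$, $u\in t$, are linearly independent. If $y$ is a monomial of degree $m-2$ in $a,b,c$,
and $p,q,r\in\{a,b,c\}$, then $y(p-q)(p-r)$ is a sum, possibly empty, of polynomials $\xi_u$.
\end{lemma}

\begin{proof}
Setting $c=b$ kills all $\xi_u$ except those on the side $ab$. The latter become the independent polynomials $y(a-b)^2$.
So a linear relation does not involve the side $ab$, nor, by symmetry, the other sides.
The remaining $\xi_u$ are the products of one polynomial with distinct monomials, and so are independent.

The identity
$$
zc\,(a-b)(a-c)=zb\,(a-b)(a-c)+\xi_{zabc}
$$
removes the factors $c$ from $y$ in $y(a-b)(a-c)$ one at a time. With the cyclic symmetry, this settles the case of distinct $p,q,r$.
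The only other non-zero case follows from $(a-b)^2=(a-b)(a-c)+(b-c)(b-a)$.
\end{proof}

So we can define a linear map $f_t$ from the span of the $\xi_u$, $u\in t$, to $\Lambda\otimes\Q$:
$$
f_t(\xi_u):=e_u\ \ \mbox{if $u$ is inside $t$},\qquad f_t(\xi_u):=\tfrac12 e_u\ \ \mbox{if $u$ is on a side of $t$}.
$$

\begin{definition}
Let $X$ be a polynomial such that each $\pi_t(X)$ is in the domain of $f_t$, and all but finitely many of them vanish.
Its {\bf class} is the sum over the triangles of $\widetilde T_0$
$$
\cl(X):=\sum_t f_t\,\pi_t(X).
$$
\end{definition}

The class is additive, and invariant under the deck transformations. So $\cl(X_v)$ makes sense for a vertex $v$ on $S$.

\begin{lemma}\label{initial}
For the quiver $Q_{T_0}$ the class $\cl(X_v)$ is defined and equals $e_v$.
\end{lemma}

\begin{proof}
Suppose that $v\notin t$. Then the triangle in (\ref{X6}), or the quadrilateral in (\ref{X4}), lies beyond one side of $t$.
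So $\pi_t$ identifies all its corners except at most one, and $\pi_t(X_v)=0$.

If $v$ is inside $t$, then $\pi_t(X_v)=\xi_v$. If $v$ is on the edge $ac$ and $t=acd$, then $\pi_t(b)=a$, and
$\pi_t(X_v)=y(a-c)(a-d)=\xi_v$. The same holds for $t=cab$, and each of these two triangles contributes $e_v/2$.
\end{proof}

Call a quadrilateral $abcd$ with corners in $\cF$ {\it negative} if some edge of $\widetilde T_0$ joins $(a,b]$ to $(c,d]$,
and {\it positive} otherwise. The sign is invariant under the deck transformations.

\begin{lemma}\label{sign}
Let $X_v=U_v+V_v$ be as in (\ref{X4}), and assume that $\cl(X_v)$ is defined.

i) If $abcd$ is positive, then $\cl(V_v)=0$ and $\cl(U_v)=\cl(X_v)\geq0$.

ii) If $abcd$ is negative, then $\cl(U_v)=0$ and $\cl(V_v)=\cl(X_v)\leq0$.
\end{lemma}

\begin{proof}
If $\pi_t(a)\neq\pi_t(b)$, then $t$ has a corner in $(a,b]$. The same holds for the other three arcs.

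i) No triangle $t$ has corners in both $(a,b]$ and $(c,d]$. So each $\pi_t$ identifies $a$ with $b$, or $c$ with $d$.
It therefore kills $V_v$, and sends $U_v$ to a polynomial of the form $\pi_t(y)(p-q)(p-r)$. Apply Lemma \ref{basis}.

ii) Edges of $\widetilde T_0$ do not cross, so none joins $(b,c]$ to $(d,a]$. So each $\pi_t$ identifies $b$ with $c$, or $d$ with $a$.
It kills $U_v$, and sends $V_v$ to a polynomial of the form $-\pi_t(y)(p-q)(p-r)$.
\end{proof}

The next lemma is needed only for faithfulness.

\begin{lemma}\label{negative}
If $T\neq T_0$, then some internal edge of $T$ lifts to the diagonal $ac$ of a negative quadrilateral $abcd$ of $\widetilde T$.
\end{lemma}

\begin{proof}
Take an edge $pq$ of $\widetilde T_0$ which is not in $\widetilde T$. It crosses finitely many edges of $\widetilde T$, all of them lifts of internal edges.
The first is the side $ap'$ of a triangle $app'$. Order the neighbours of $a$ in $\widetilde T$ counterclockwise.
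Let $c$ be the last one lying strictly between $p$ and $q$, and let $b$ and $d$ be the previous and the next one.
Since $p$ is a neighbour of $a$, we have $p\in(a,b]$. By the choice of $c$, we have $q\in(c,d]$.
\end{proof}

\section{3d Calabi-Yau categories and the extended mapping class group}\label{s4}

\subsection{Background on cluster collections}\label{s4.1}

\paragraph{1. Mutations and reflections \cite{KS}, \cite{ST}.}
A {\it cluster collection} $\cE=\{E_v\}$ in a 3d CY category is a set of spherical generators such that, for $v\neq w$,
the space $\Ext^\bullet(E_v,E_w)$ is concentrated either in degree $1$ or in degree $2$. Set $n_{vw}:=\dim\Ext^1(E_v,E_w)$.
The {\it reflection} in a spherical object $E$ is the autoequivalence
\begin{equation}\label{refl}
R_E(M):={\rm Cone}\bigl(\Ext^\bullet(E,M)\otimes E\lra M\bigr).
\end{equation}
The {\it mutation} $\mu_v$ replaces $E_v$ by $E_v[-1]$, replaces $E_w$ by $R_{E_v}(E_w)$ if $n_{vw}>0$, and keeps the other objects.
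One has $\mu_v^2\cE=R_{E_v}\cE$, so the inverse mutation is $\mu_v^{-1}\cE=R_{E_v}^{-1}\mu_v\cE$. For $w\neq v$ we have
\begin{equation}\label{mut}
\begin{array}{lll}
\mu_v:& E_v\mapsto E_v[-1],& E_w\mapsto\mbox{an extension of $E_v^{\oplus n_{vw}}$ by $E_w$},\\[2pt]
\mu_v^{-1}:& E_v\mapsto E_v[1],& E_w\mapsto\mbox{an extension of $E_w$ by $E_v^{\oplus n_{wv}}$}.
\end{array}
\end{equation}
Mutations commute with equivalences $\Phi$. Moreover $R_{\Phi(E)}=\Phi R_E\Phi^{-1}$ and $R_{E[1]}=R_E$.
So a mutation does not change the braid group of a collection, and morphisms of $\CMod$ conjugate braid groups to braid groups.
Thus the quotient $\overline{\CMod}$ is well defined.

\paragraph{2. The category of a quiver with potential.}
For a quiver with potential $(Q,P)$ without loops, let $\cC_{Q,P}$ be the derived category of the DG modules with
finite dimensional cohomology over the completed Ginzburg algebra. We use the following facts,
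see \cite{DWZ}, \cite[Sections 2, 3 and Appendix]{KY}, \cite[Section 7]{K2}.

\begin{itemize}
\item[(a)] The category $\cC_{Q,P}$ is 3d Calabi-Yau. It has a bounded $t$-structure with a finite length heart,
whose simple objects $\cS=\{S_v\}$ are indexed by the vertices.

\item[(b)] Up to equivalence, $(\cC_{Q,P},\cS)$ does not change under right equivalences, or under adding a trivial quiver with potential.

\item[(c)] The dimension of $\Ext^1(S_v,S_w)$ is the number of arrows $v\to w$ in the reduced part of $(Q,P)$.
If the latter has no 2-cycles, $\cS$ is a cluster collection.

\item[(d)] If $v$ lies on no 2-cycle and $(Q',P')$ is the premutation at $v$, there is an equivalence
$\cC_{Q',P'}\to\cC_{Q,P}$ taking the simple objects to $\mu_v\cS$, vertex by vertex.
\end{itemize}

For a tiling $Q$ with the potential $P_Q$ we write $(\cC_Q,\cS_Q)$, and $(\cC_T,\cS_T)$ if $Q=Q_T$.

\subsection{Nearby collections}\label{s4.2}

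From now on $(\cC,\cS)=(\cC_{T_0},\cS_{T_0})$, and $\Br$ is its braid group. Let $\cA$ be the heart from (a).
We identify $K_0(\cC)$ with $\Lambda$ by $[S_v]=e_v$.

Call a collection {\it nearby} if it is the set of simple objects of a finite length heart $\cB$ of a bounded $t$-structure on $\cC$,
and its objects have $\cA$-cohomology only in degrees $0$ and $1$.
Then $\cB\subset\cC_\cA^{[0,1]}$. Passing to orthogonals, we get
\begin{equation}\label{ampl}
\cA\subset\cC_\cB^{[-1,0]}.
\end{equation}

\begin{lemma}\label{nearby}
i) Each object of a nearby collection lies in $\cA$ or in $\cA[-1]$.

ii) If $\{E_v\}$ and $\{E'_v\}$ are nearby and $[E_v]=[E'_v]$ for all $v$, then $E_v\cong E'_v$ for all $v$.
\end{lemma}

\begin{proof}
i) Any $E\in\cB$ sits in a triangle $E^0\to E\to E^1$ with $E^0\in\cA$ and $E^1\in\cA[-1]$.
By (\ref{ampl}) and the long exact sequence of $\cB$-cohomology, this is a short exact sequence in $\cB$.
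So if $E$ is simple, one of its ends is zero.

ii) Set $\cT:=\cA\cap\cB[1]$ and $\cN:=\cA\cap\cB$. We have just seen that $\cB$ consists of the extensions of objects of $\cT[-1]$ by objects of $\cN$.
The same argument with $(\cB[1],\cA)$ in place of $(\cA,\cB)$ shows that each object of $\cA$ has a subobject in $\cT$ with quotient in $\cN$.
Since $\Hom(\cB[1],\cB)=0$, the pair $(\cT,\cN)$ is a torsion pair in $\cA$.
Let $\cB'$ and $(\cT',\cN')$ be the heart and the torsion pair of the second collection.

The classes $[E_v]=[E_v']$ form a basis of $K_0(\cC)$. Let $\theta$ be the linear function equal to $1$ on each of them.
It is negative on non-zero objects of $\cT$, and positive on non-zero objects of $\cN'$.
The image of a morphism from $\cT$ to $\cN'$ lies in both, so it is zero. Hence $\cT\subset\cT'$, and by symmetry $\cT=\cT'$.
So $\cB=\cB'$. The simple objects of this heart are distinguished by their classes.
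\end{proof}

\subsection{The action of the extended mapping class group}\label{s4.3}

\paragraph{1. Proof of Theorem \ref{main} i).}
Let $Q$ be $Q_T$ or one of the quivers $Q_\eta$ of Proposition \ref{flip}. By Lemma \ref{cycles}, the quadratic part of $P_Q$ is minus the sum of all 2-cycles of $Q$,
and no two of them share an arrow. So the reduction deletes exactly these 2-cycles, and $\cS_Q$ is a cluster collection.
No arrow at a vertex $v$ inside the square is deleted. Thus for such $v$ the numbers $n_{vw}$ and $n_{wv}$ count the arrows of $Q$ itself.

By Proposition \ref{flip}, Lemma \ref{moves}, (b) and (d), a step $Q\to Q'$ at $v$ gives an equivalence $\cC_{Q'}\to\cC_Q$
taking $\cS_{Q'}$ to $\mu_v\cS_Q$. The morphism assigned to a flip is the composition of the inverses of these equivalences. \qed

\paragraph{2. The classes of the mutated objects.}
Take a sequence of flips starting at $T_0$, and decompose each flip into steps in any way.
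Let $Q$ be one of the tilings which occur, and $\Psi:\cC_Q\to\cC$ the composition of the equivalences of the preceding steps.

\begin{proposition}\label{key}
There is $\sigma\in\Br$ such that the collection $\cE=\{E_w\}:=\sigma\Psi(\cS_Q)$ is nearby, and
$$
[E_w]=\cl(X_w)\quad\mbox{for all vertices $w$ of $Q$}.
$$
\end{proposition}

\begin{proof}
For the empty sequence this is Lemma \ref{initial}. Suppose that it holds for $Q$, and that the next step $Q\to Q'$ is at a vertex $v$ of the square $abcd$.
Then $\sigma\Psi'(\cS_{Q'})=\mu_v\cE$. Since $R_{E_v}\in\Br$, we may keep $\sigma$ or replace it by $R_{E_v}^{-1}\sigma$.
So we may take either $\mu_v\cE$ or $\mu_v^{-1}\cE$ as the new collection.
Each is the image of $\cS_{Q'}$ under an equivalence, and hence is the set of simple objects of a finite length heart of a bounded $t$-structure.

Let $abcd$ be positive. Then $[E_v]\geq0$ by Lemma \ref{sign}, so $E_v\in\cA$ by Lemma \ref{nearby} i).
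By (\ref{mut}) the collection $\mu_v\cE$ is nearby, with the classes $-[E_v]$ and $[E_w]+n_{vw}[E_v]$.
By Lemmas \ref{step} and \ref{sign}, the new polynomials have the classes $-\cl(X_v)$ and $\cl(X_w)+n_{vw}\cl(X_v)$. These are the same.

Let $abcd$ be negative. Then $[E_v]\leq0$, so $E_v\in\cA[-1]$. By (\ref{mut}) the collection $\mu_v^{-1}\cE$ is nearby, with the classes
$-[E_v]$ and $[E_w]+n_{wv}[E_v]$. By the same two lemmas, these are again the classes of the new polynomials.
\end{proof}

\paragraph{3. Proof of Theorem \ref{main} ii).}
Let $\Psi_1,\Psi_2:\cC_T\to\cC$ come from two sequences of flips from $T_0$ to $T$. The polynomials $X_w$ of $Q_T$ depend only on $T$.
So by Proposition \ref{key} and Lemma \ref{nearby} ii), there are $\sigma_1,\sigma_2\in\Br$ such that $\sigma_1\Psi_1$ and $\sigma_2\Psi_2$ agree on every object of $\cS_T$.
That is, $\Psi_1=\Psi_2$ in $\overline{\CMod}$.

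Since $T_0$ was arbitrary, any two triangulations $T,T'$ determine a morphism
$\phi_{T',T}:(\cC_T,\cS_T)\to(\cC_{T'},\cS_{T'})$ in $\overline{\CMod}$, and $\phi_{T'',T'}\phi_{T',T}=\phi_{T'',T}$.
An isomorphism $g$ of decorated surfaces carries tilings, potentials and steps to tilings, potentials and steps.
So it induces equivalences $g_*:\cC_T\to\cC_{gT}$, with $g_*\phi_{T',T}=\phi_{gT',gT}\,g_*$. This defines the functor.
For $g\in\Gamma_S$ set $\tau(g):=\phi_{T,gT}\,g_*$. Then
\[
\tau(g)\tau(h)=\phi_{T,gT}\,\phi_{gT,ghT}\,g_*h_*=\tau(gh).
\]
This proves ii). \qed

\paragraph{4. An example.}
Let $m=2$, and let $T_0$ be the triangulation of a pentagon $p_1\ldots p_5$ by the diagonals $13$ and $14$.
After the flip of $13$, the vertex on $14$ has the polynomial $(p_1-p_4)(p_2-p_5)$.
Its projections to the triangles $123$, $134$, $145$ are
$$
(p_3-p_1)(p_3-p_2),\qquad (p_1-p_4)^2,\qquad (p_1-p_4)(p_1-p_5).
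$$
So its class is $\frac12e_{13}+\frac12(e_{13}+e_{14})+\frac12e_{14}=e_{13}+e_{14}$, as the mutation rule predicts.

\subsection{Faithfulness}\label{s4.4}

Here we also use the category $\cP$ of perfect DG modules over the Ginzburg algebra, and the following facts
\cite{KY}, \cite[Section 7]{K2}. It contains $\cC$ as a thick subcategory. One has
$\Hom(E,M)=\Hom(M,E[3])^*$ for $E\in\cC$ and $M\in\cP$. The reflections extend to autoequivalences of $\cP$ by formula (\ref{refl}).
For each vertex $v$ there is an object $\Pi_v\in\cP$ such that $\Hom(\Pi_v,E)$ is the component at $v$ of the module $H^0_\cA(E)$.

\begin{lemma}\label{rigid}
If $\sigma\in\Br$ and $\sigma(\cS)$ is nearby, then $\sigma(S_v)\cong S_v$ for all $v$.
\end{lemma}

\begin{proof}
By (\ref{refl}), the objects $\Pi_v$ and $\sigma\Pi_v$ are isomorphic in the Verdier quotient $\cP/\cC$.
Each of them satisfies the conditions
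\begin{equation}\label{orth}
\Hom(M,\cC_\cA^{\geq2})=0,\qquad \Hom(\cC_\cA^{\leq2},M)=0.
\end{equation}
For $M=\Pi_v$ this follows from the definition and the duality. For $M=\sigma\Pi_v$ use in addition (\ref{ampl}) with $\cB=\sigma\cA$:
it gives $\cC_\cA^{\geq2}\subset\cC_\cB^{\geq1}$ and $\cC_\cA^{\leq2}\subset\cC_\cB^{\leq2}$.

We claim that the quotient functor is fully faithful on objects $M,N$ satisfying (\ref{orth}).
Any morphism from $M$ to $E\in\cC$ factors through the truncation $E^{\leq1}$, and
$$
\Hom(E^{\leq1},N)=\Hom(E^{\leq1},N[1])=0 .
$$
So a morphism $M\to N$ which factors through $\cC$ is zero, and the functor is faithful.
A morphism in the quotient is a fraction $s^{-1}f$, with $f:M\to Z$ and a triangle $N\stackrel{s}{\to}Z\to E\to N[1]$, where $E\in\cC$.
The map $E^{\leq1}\to E$ lifts to $Z$. Subtract from $f$ the resulting composition $M\to E^{\leq1}\to Z$, which vanishes in the quotient.
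The difference maps to zero in $E$, so it factors through $s$. Thus the functor is full.

Therefore $\sigma\Pi_v\cong\Pi_v$ in $\cP$ for all $v$, and $\Hom^\bullet(\Pi_v,\sigma S_w)\cong\Hom^\bullet(\Pi_v,S_w)$.
So the cohomology of $\sigma S_w$ is one dimensional, and sits in degree $0$ at the vertex $w$.
\end{proof}

\paragraph{Proof of Theorem \ref{main} iii).}
The kernel in question is isomorphic to the kernel of $\tau$. Let $\tau(g)=1$, and let $\{E_w\}$ be the nearby collection of Proposition \ref{key} for $gT_0$.
Then there is $\sigma\in\Br$ with $E_{gv}\cong\sigma(S_v)$ for all $v$. By Lemma \ref{rigid},
$$
\cl(X_{gv})=[E_{gv}]=e_v\quad\mbox{for all vertices $v$ of $Q_{T_0}$}.
$$
None of these classes is $\leq0$. So $gT_0=T_0$ by Lemmas \ref{negative} and \ref{sign} ii).
Now Lemma \ref{initial} shows that $g$ fixes every vertex of $Q_{T_0}$. Conversely, any such $g$ is in the kernel.

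A mapping class which preserves $T_0$ and an oriented edge fixes the triangles one after another, and so is trivial.
If $m\geq3$, each edge carries at least two vertices, and hence $g=1$.

Let $m=2$ and $g\neq1$. Then $g$ reverses every edge. So $S$ has no boundary, and $g$ exchanges the two triangles at each edge.
Hence $T_0$ has just two triangles, and $S$ is a sphere with three punctures or a torus with one.
On the sphere $g$ would exchange each pair of punctures, which is impossible.
On the torus the elliptic involution reverses all three edges. It is the only such class, since the product of two of them preserves an oriented edge. \qed

\vskip 3mm
{\bf Remark.} One may define the category using only the internal faces of the web, that is, delete the vertices on $\partial S$.
The proofs go through if we set to zero the arrows at these vertices and their vectors $e_u$.
The kernel of $\tau$ then consists of the classes which preserve $T_0$ and fix each remaining vertex.

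\end{document}
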